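\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{define}{Definition}[section]
\newtheorem{lemma}[define]{Lemma}
\newtheorem{claim}[define]{Claim}
\newtheorem{thm}[define]{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{Sparse Random Perfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_{n,m}$ be chosen uniformly from the perfect graphs with vertex set $\{1,\ldots,n\}$ and $m$ edges, and let $d=2m/n$. We determine the distribution of $P_{n,m}$, up to $o(1)$ in total variation, for every $m\le c_0n^2$, where $c_0>0$ is an absolute constant. If $d\to\infty$, however slowly, then almost all these graphs are bipartite, and for $m=o(n^2)$ the proportion of exceptions is $e^{-(1+o(1))d}$. If $d$ is bounded, then $P_{n,m}$ is close to a uniformly random bipartite graph with a Poisson number of triangles added, and we find the mean explicitly.

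This settles the sparse case of a problem going back to Pr\"omel and Steger, including the case $m\sim n\log n$ singled out by McDiarmid and Yolov. We deduce the order of the giant component, the connectivity threshold, and an asymptotic formula for the number of sparse perfect graphs from that threshold onwards. The results also hold for graphs with no odd hole.
\end{abstract}

\section{Introduction}

A graph $G$ is \emph{perfect} if $\chi(H)=\omega(H)$ for every induced subgraph $H$ of $G$. An \emph{odd hole} is an induced cycle of odd length at least five. We write $\cB$, $\cP$ and $\cO$ for the classes of bipartite graphs, perfect graphs and graphs with no odd hole, so that $\cB\subseteq\cP\subseteq\cO$. For a class $\mathcal G$, the graphs in $\mathcal G$ on $[n]=\{1,\ldots,n\}$ form the set $\mathcal G_n$, and those among them with $m$ edges form $\mathcal G_{n,m}$. Let $P_{n,m}$ and $B_{n,m}$ be uniformly random members of $\cP_{n,m}$ and $\cB_{n,m}$, and put
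\[
b_{n,m}=|\cB_{n,m}|,\qquad d=2m/n .
\]
The two colour classes of a connected bipartite graph are its \emph{sides}. We use \emph{whp} for `with probability $1-o(1)$' and \emph{wvhp} for `with probability $1-e^{-\Omega(n)}$'.

Pr\"omel and Steger~\cite{PS92} proved that almost every perfect graph is a generalised split graph. McDiarmid and Yolov~\cite{MY19} turned this into a generation process, and used it to describe a uniformly random perfect graph in detail. Such a graph has about $n^2/4$ edges, so these results give no information about sparse perfect graphs. The concluding section of~\cite{MY19} recalls the long-standing problem of describing $P_{n,m}$ when $m$ is prescribed, for instance when $m\sim n\log n$.

The closest earlier work is by B\"ottcher, Taraz and W\"urfl~\cite{BTW12}, who determined $\ln|\cP_{n,m}|$ up to $o(n^2)$ at each fixed edge density. For other hereditary classes at fixed density see~\cite{PvdP25,vdP26}. In the sparse range, exact structure theorems are known for graphs with no odd cycle of a given length~\cite{OPT03} or no clique of a given order~\cite{BMSW16}. Morris, Samotij and Saxton~\cite{MSS24} obtained approximate structure theorems for a forbidden induced subgraph. These theorems concern one fixed forbidden graph, and the structure appears only when $d$ is at least a power of $n$. At $m\sim n\log n$ we shall need odd holes of unbounded length.

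We solve the problem for all $m\le c_0n^2$, where $c_0$ is a small positive constant. Since complements of perfect graphs are perfect~\cite{Lov72}, this also covers $m\ge\binom n2-c_0n^2$. Our upper bounds use only that $\cO$ is hereditary and that
\begin{equation}\label{eq:fact}
\text{every triangle-free graph in $\cO$ is bipartite.}
\end{equation}
The latter holds because a shortest odd cycle has no chord.

\subsection{Plan of the paper}

In \S~\ref{sec:gen} we define a generation process, which adds a Poisson number of triangles to a random bipartite graph. The main result, Theorem~\ref{thm:main}, says that its output is within total variation distance $o(1)$ of $P_{n,m}$. Theorem~\ref{thm:bip} adds that
\[
\pr(P_{n,m}\text{ is not bipartite})=e^{-(1+o(1))d}
\qquad\text{when } n\ll m\ll n^2 .
\]
The proofs are deferred until after the applications.

In \S~\ref{sec:tri} we consider triangles and the giant component. In \S~\ref{sec:conn} we treat the range from $\frac12n\ln n$ edges upwards. There we count perfect graphs asymptotically, and discuss connectivity, the stability number and Hamilton cycles.

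In \S~\ref{sec:bipproofs} we prove the facts that we need about $B_{n,m}$.

In \S~\ref{sec:proofs} we prove the two main theorems. For large $d$ the idea is as follows. We show that a typical graph in $\cO$ can be almost covered by disjoint connected bipartite induced subgraphs, each of order a large constant times $n/d$. Unless further triangles are created, each side of such a subgraph has neighbours in at most one vertex of a given triangle. Hence the three vertices of a triangle have only as much freedom as two ordinary vertices, and each triangle costs a factor of about $e^{-d}$.

In \S~\ref{sec:concl} we give some remarks and open problems.

\section{Generating sparse perfect graphs}\label{sec:gen}

We first introduce some parameters. For $\lambda\ge0$ let $q$ be the least solution in $[0,1]$ of $q=e^{-\lambda(1-q)}$. This is the extinction probability of the Poisson branching process with mean $\lambda$. Given $d\ge0$, define $\lambda=\lambda(d)$ by
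\begin{equation}\label{eq:lambda}
d=\lambda\,\frac{2-q^2}{2-q}.
\end{equation}
To see that this makes sense, note that the right side is continuous and unbounded, and equals $\lambda$ for $\lambda\le1$. For $\lambda>1$ we have $\lambda=\sum_{i\ge0}(1-q)^i/(i+1)$, whose logarithmic derivative in $q$ is less than $-\frac12$. The logarithmic derivative of the other factor is $\frac1{2-q}-\frac{2q}{2-q^2}\le\frac12$. Thus the right side of~\eqref{eq:lambda} is strictly increasing in $\lambda$.

Now put
\[
\sigma=\sigma(d)=\frac{1-q}{2-q},
\qquad
\mu=\mu(d)=\lambda^3q\Big(1-q+\frac{q^2}6\Big).
\]
Both functions are continuous. We have $\mu(d)=d^3/6$ for $d\le1$, and $\mu(d)\sim d^3e^{-d}$ as $d\to\infty$. In particular $\mu$ is bounded.

\subsection{The generation process}

\begin{define}
Let $F$ be a bipartite graph. A set of $k$ disjoint triples of vertices is \emph{admissible} for $F$ if its $3k$ vertices are pairwise at distance at least three in $F$, and $F$ has a component $L$ such that
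\begin{enumerate}
\item no triple has two vertices in the same side of $L$, and
\item no component other than $L$ contains two of the $3k$ vertices.
\end{enumerate}
\end{define}

\begin{lemma}\label{lem:perfect}
Let $G$ be obtained from a bipartite graph $F$ by adding a triangle on each triple of an admissible set. Then $G$ is perfect, and has no other triangles.
\end{lemma}
\begin{proof}
Any other triangle would contain exactly one new edge, and the ends of that edge would be at distance two in $F$. For perfection, note that $G[L]$ is bipartite. We build $G$ from $G[L]$ by gluing on each triangle along a clique of order at most two, and then each other component of $F$ along at most one vertex. Gluing perfect graphs along a clique gives a perfect graph.
\end{proof}

\begin{define}
For $m\le n^2/4$, the random graph $Gen(n,m)$ is formed as follows.
\begin{enumerate}
\item Sample $X$ from the Poisson distribution $Po(\mu(d))$.
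\item Sample $F$ uniformly from $\cB_{n,m-3X}$.
\item Sample uniformly an admissible set of $X$ triples for $F$, and add a triangle on each triple.
\end{enumerate}
If a step cannot be carried out, the process \emph{fails} and outputs a sample of $B_{n,m}$.
\end{define}

\begin{thm}\label{thm:main}
There is a constant $c_0>0$ such that the following holds as $n\to\infty$, uniformly for $0\le m\le c_0n^2$. The generation process succeeds whp,
\[
d_{TV}\big(P_{n,m},Gen(n,m)\big)=o(1),
\]
and
\[
|\cO_{n,m}|\sim|\cP_{n,m}|\sim e^{\mu(d)}\,b_{n,m}.
\]
\end{thm}

When $d\to\infty$ we have $X=0$ whp, so $P_{n,m}$ is whp bipartite. Here we can be more precise.

\begin{thm}\label{thm:bip}
For each $\epsilon>0$ there are $C,c>0$ such that, whenever $Cn\le m\le cn^2$,
\[
e^{-(1+\epsilon)d}\,b_{n,m}\le|\cP_{n,m}\setminus\cB|\le|\cO_{n,m}\setminus\cB|\le e^{-(1-\epsilon)d}\,b_{n,m}.
\]
\end{thm}

\subsection{The bipartite part}

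The graph $B_{n,m}$ does not come with a bipartition. If we choose a bipartition first and then add random edges, we favour graphs with many components, and for small $d$ the bias is exponential in $n$. The next two lemmas, proved in \S~\ref{sec:bipproofs}, supply what we need about the unbiased model.

\begin{lemma}\label{lem:linear}
Let $1\le m=O(n)$. Then whp $B_{n,m}$ has a component with $(\sigma+o(1))n$ vertices in each side, and all its other components have $o(n)$ vertices. Further,
\[
\frac{b_{n,m-1}}{b_{n,m}}\sim\frac{d}{(1-2\sigma^2)n}=\frac{\lambda(2-q)}{n}.
\]
\end{lemma}

\begin{lemma}\label{lem:ratios}
Let $d\to\infty$ and $m=o(n^2)$. Then
\[
\frac{b_{n,m-1}}{b_{n,m}}\sim\frac{4m}{n^2}
\qquad\text{and}\qquad
\frac{b_{n-1,m}}{b_{n,m}}=e^{-(1+o(1))d}.
\]
\end{lemma}

Both lemmas hold along arbitrary sequences of pairs $(n,m)$. Hence the error terms are uniform over any range of pairs in which the hypotheses hold uniformly.

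\section{Triangles and components}\label{sec:tri}

\begin{thm}\label{thm:tri}
Let $m\le c_0n^2$.
\begin{enumerate}
\item The number of triangles in $P_{n,m}$ is within total variation distance $o(1)$ of $Po(\mu(d))$. Whp $\chi(P_{n,m})\le3$, and $P_{n,m}$ is bipartite with probability $e^{-\mu(d)}+o(1)$.
\item If $d=O(1)$, then whp the largest component of $P_{n,m}$ has $(2\sigma(d)+o(1))n$ vertices, and the proportion of graphs on $[n]$ with $m$ edges which are perfect is
\[
\exp\Big(\frac n2\int_0^d\ln\big(1-2\sigma(t)^2\big)\,\mathrm{d}t+o(n)\Big).
\]
\end{enumerate}
\end{thm}
\begin{proof}
The first part follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:perfect}. The added triangles meet at most $3X$ components of $F$, so Lemma~\ref{lem:linear} gives the order of the largest component. By the same lemma, uniformly for $1\le j\le m$,
\[
\frac{b_{n,j}}{b_{n,j-1}}\sim\big(1-2\sigma(2j/n)^2\big)\frac{n^2}{2j}.
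\]
The corresponding ratio for all graphs is asymptotic to $n^2/(2j)$. Now multiply over $j$ and use $|\cP_{n,m}|=\Theta(b_{n,m})$.
\end{proof}

\section{Connectivity, stability number and Hamilton cycles}\label{sec:conn}

\begin{thm}\label{thm:conn}
Suppose that $m=o(n^2)$ and that $\nu=ne^{-d}$ is bounded. Then
\[
|\cP_{n,m}|\sim\frac{2^{n-1}e^{-\nu/2}}{\sqrt d}\binom{\lfloor n^2/4\rfloor}{m}.
\]
The graph $P_{n,m}$ is connected with probability $e^{-\nu/2}+o(1)$, and whp it has no perfect matching and no Hamilton cycle. If $\nu\to0$, then
\[
2\sqrt{d/n}\,\big(\alpha(P_{n,m})-n/2\big)\to|Z|
\]
in distribution, where $Z\sim N(0,1)$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main} it is enough to prove the same statements for bipartite graphs. Let $N=\lfloor n^2/4\rfloor$. The number of properly $2$-coloured graphs on $[n]$ with $m$ edges, whose first colour class has $n/2+t$ vertices, is
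\[
\binom n{n/2+t}\binom{N-\lfloor t^2\rfloor}{m}
=\binom n{n/2+t}\binom Nm\prod_{i=0}^{m-1}\Big(1-\frac{\lfloor t^2\rfloor}{N-i}\Big).
\]
This is at most $(1+o(1))\binom n{\lfloor n/2\rfloor}\binom Nm e^{-2dt^2/n}$, with asymptotic equality when $t=O(\sqrt{n/d})$. Summing over $t$, there are $(1+o(1))2^nd^{-1/2}\binom Nm$ coloured graphs. Also, for a uniformly random coloured graph $\Gamma$, the variable $2t\sqrt{d/n}$ tends to $Z$ in distribution.

Condition on the colour classes, with $t=O(\sqrt{n/d})$. Then $\Gamma$ consists of $m$ random edges between two fixed classes, and the mean degree in each class is $d+o(1)$. We use two classical facts about this model.

First, whp $\Gamma$ consists of one large component and some isolated vertices, whose number is asymptotically $Po(\nu)$; see for example~\cite{Sal95}.

Second, a random bipartite graph with two classes of size $a$ and with $a(\ln a+\omega(1))$ edges whp has a perfect matching~\cite{ER64}. If $\nu\to0$, we apply this to the smaller class and an equally large part of the other class, and obtain that whp $\alpha(\Gamma)=n/2+|t|$.

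A bipartite graph $G$ with $\comp(G)$ components has $2^{\comp(G)}$ proper $2$-colourings. Therefore $b_{n,m}$ equals the number of coloured graphs multiplied by
\[
\E\,2^{-\comp(\Gamma)}\sim\tfrac12e^{-\nu/2}.
\]
For connected bipartite graphs the multiplier is asymptotic to $\frac12e^{-\nu}$. This proves the formula and the statement on connectivity.

Finally, the law of $B_{n,m}$ has density $2^{-\comp}/\E\,2^{-\comp(\Gamma)}$ with respect to that of $\Gamma$. This density is bounded, and it tends to $1$ in probability if $\nu\to0$. The remaining statements follow, since whp $t\ne0$.
\end{proof}

\section{Proofs for random bipartite graphs}\label{sec:bipproofs}

For a bipartite graph $H$, let $\add(H)$ be the number of non-adjacent pairs of vertices which do not lie in the same side of a component. These are exactly the edges whose addition keeps $H$ bipartite, so
\begin{equation}\label{eq:switch}
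m\,b_{n,m}=b_{n,m-1}\,\E\,\add(B_{n,m-1}).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:linear}}

The statement about components gives $\E\,\add(B_{n,m-1})\sim(\frac12-\sigma^2)n^2$. The formula for the ratio then follows from~\eqref{eq:switch} and~\eqref{eq:lambda}, since $1-2\sigma^2=(2-q^2)/(2-q)^2$. So we need only consider the components.

By passing to subsequences we may assume that $d$ converges, and we evaluate $\lambda$, $q$ and $\sigma$ at the limit. If the limit is zero, then every component has at most $m+1=o(n)$ vertices. Assume that it is positive. We adapt the device of painting components at random, which Bollob\'as, Grimmett and Janson~\cite{BGJ96} used for the random-cluster model.

Let $N=\lfloor2n/(2-q)\rfloor$ and $x=2\lambda/N$. Let $\Gamma$ be a random properly $2$-coloured graph on $[N]$, chosen with probability proportional to $x^{e(\Gamma)}$. Given the colour classes, the edges between them are independent, each with probability $x/(1+x)$.

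\begin{claim}\label{cl:planted}
For each $\epsilon>0$ there is an $R$ such that wvhp
\begin{description}
\item{(a)} each colour class has $(\frac12\pm\epsilon)N$ vertices, of which $(\frac q2\pm\epsilon)N$ lie in components of order at most $R$;
\item{(b)} the largest component has $(1-q\pm\epsilon)N$ vertices, and each other component has at most $\epsilon N$ vertices.
\end{description}
Further, whp
\begin{description}
\item{(c)} there are $(\lambda/2+o(1))N$ edges, of which $(\lambda q^2/2+o(1))N$ lie outside the largest component; each component but the largest has $o(N)$ edges; and there are $\Theta(N)$ isolated vertices and $\Theta(N)$ isolated edges.
\end{description}
\end{claim}
\begin{proof}
The first class has size $a$ with probability proportional to $\binom Na(1+x)^{a(N-a)}$. Hence $a/N$ is wvhp within any fixed distance of $\frac12$. It is therefore enough to prove the claim conditionally on an arbitrary sequence of sizes $a\sim N/2$. Indeed, if an event has probability $e^{-o(N)}$ along a subsequence, then so does its intersection with some single value of $a$, and this forces $a\sim N/2$.

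For such class sizes, (b) is Theorem~1.4 of Bollob\'as, Janson and Riordan~\cite{BJR10}. We apply it to the irreducible kernel which is $2\lambda$ between the two halves of $[0,1]$ and $0$ within them. Its survival probability is $1-q$.

The neighbourhood of a vertex in either class converges locally to the Poisson branching process with mean $\lambda$. The probability that this process has at most $R$ individuals tends to $q$ as $R\to\infty$. Adding or deleting an edge changes the counts in (a) by at most $2R$. As above, we may condition on the number of edges, and assume that it is asymptotic to $\lambda N/2$. Exposing the edges one at a time and applying Azuma's inequality gives (a).

For (c), a second moment calculation deals with isolated vertices and isolated edges, and shows that whp the squares of the degrees sum to $O(N)$. By the Cauchy--Schwarz inequality, any $O(\epsilon N)$ vertices then meet only $O(\sqrt\epsilon N)$ edges. In the branching process, the degree of the root times the indicator of extinction has mean $\lambda q^2$. So for large $R$, whp the components of order at most $R$ contain $(\lambda q^2/2\pm\epsilon)N$ edges. Together with (a) and (b), this gives (c).
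\end{proof}

Now forget the $2$-colouring, and paint each component red or blue, independently and with equal probability. The number of proper $2$-colourings of a bipartite graph equals its number of paintings. Hence each painted graph has probability proportional to $x^{e(\Gamma)}$. Let $\mathcal E$ be the event that the red graph has $n$ vertices and $m$ edges. Given $\mathcal E$, the red graph is distributed as $B_{n,m}$ after relabelling.

We claim that $\pr(\mathcal E)=e^{-o(n)}$. By~\eqref{eq:lambda} and the choice of $N$,
\[
n=\Big(1-\frac q2\Big)N+O(1),\qquad m=\frac\lambda2\Big(1-\frac{q^2}2\Big)N+o(N).
\]
By (b) and (c), whp these agree up to $o(N)$ with the numbers of vertices and edges in the largest component plus half of those outside it. Condition on such a graph $\Gamma$. The largest component is red with probability $\frac12$. By Chebyshev's inequality, whp the other components of order at least three divide their vertices and their edges evenly between red and blue, up to $o(N)$.

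To obtain exactly $m$ red edges we now need a specified number of red isolated edges, which is half of their total plus $o(N)$. This has probability $e^{-o(N)}$. The same argument with isolated vertices then gives exactly $n$ red vertices, and so $\pr(\mathcal E)=e^{-o(n)}$.

It follows that any event which holds wvhp still holds whp given $\mathcal E$. If $q=1$, we are done by (b). Suppose that $q<1$ and that $\epsilon$ is small. By (a) and Hoeffding's inequality, wvhp the blue components of order at most $R$ contain at least $(q/2-2\epsilon)N$ vertices. On $\mathcal E$ there are only $qN/2+O(1)$ blue vertices, so the largest component is red. By (a), each of its sides has at most $(\frac{1-q}2+2\epsilon)N$ vertices. Hence by (b) each side has $(\frac{1-q}2\pm3\epsilon)N$ vertices. Since $\frac{1-q}2N\sim\sigma n$, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:ratios}}

By considering a single balanced bipartition we get
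\begin{equation}\label{eq:blower}
b_{n,m}\ge(n^2/4-m)^m/m!\,.
\end{equation}
Fix $0<\eta<\frac12$. Call a bipartite graph on $n$ vertices \emph{balanced} if it has a component with at least $(\frac12-\eta)n$ vertices in each side.

\begin{claim}
For large $n$, the graph $B_{n,m}$ is balanced with probability at least $1-e^{-\eta^2m/2}$.
\end{claim}
\begin{proof}
Take a proper $2$-colouring of a graph which is not balanced. If the class sizes differ from $n/2$ by at least $\eta n/2$, then there are at most $(1-\eta^2)n^2/4$ pairs between the classes.

Otherwise every component misses at least $\eta n/2$ vertices. We can then divide the components into two groups, each with at least $\eta n/2$ vertices. The number of pairs which lie in one group and have different colours is at most $(1-\eta/2)n^2/4\le(1-\eta^2)n^2/4$.

There are at most $4^n$ choices for the classes and the groups. By~\eqref{eq:blower}, the probability of not being balanced is at most
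\[
4^n\Big(\frac{1-\eta^2}{1-4m/n^2}\Big)^m\le e^{-\eta^2m/2}.\qedhere
\]
\end{proof}

A balanced graph $H$ with $o(n^2)$ edges has $\add(H)=(\frac14+O(\eta))n^2$. Since $\eta$ is arbitrary, the first formula of the lemma follows from~\eqref{eq:switch}. As $n=o(m)$, we deduce that
\begin{equation}\label{eq:iter}
b_{n-1,m-i}=b_{n-1,m}\big((2+o(1))d/n\big)^i\qquad\text{uniformly for }0\le i\le n.
\end{equation}
Now we add a vertex of degree $i$ to a graph in $\cB_{n-1,m-i}$. We may always choose its neighbours from a largest colour class. Taking $i=\lfloor d\rfloor=o(n)$ gives
\[
b_{n,m}\ge b_{n-1,m-i}\binom{\lfloor n/2\rfloor}{i}=b_{n-1,m}\,e^{(1+o(1))d}.
\]
On the other hand, if the smaller graph is balanced, then the neighbours must avoid one of the two large sides. Hence, by~\eqref{eq:iter} and since $d=o(m)$,
\begin{align*}
b_{n,m}&\le\sum_{i=0}^{n-1}b_{n-1,m-i}\,\frac{2\big((\frac12+\eta)n\big)^i+e^{-\eta^2m/3}\,n^i}{i!}\\
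&\le b_{n-1,m}\big(2e^{(1+2\eta+o(1))d}+o(1)\big).
\end{align*}
Letting $\eta\to0$ proves the second formula. \qed

\section{Proofs for the generation model}\label{sec:proofs}

\subsection{Strands}

Given $x>0$, a graph or a set of edges has \emph{weight} $x^j$ if it has $j$ edges. The weight of a family is the sum of the weights of its members. We use three elementary bounds.
\begin{description}
\item{(W1)} The subsets of a given set of at most $N$ pairs have total weight at most $e^{xN}$.
\item{(W2)} If $j\ge xN$, then those of size at least $j$ have total weight at most $(exN/j)^j$.
\item{(W3)} The rooted forests on a given set of at most $n$ vertices have total weight at most $(1+xn)^n$.
\end{description}
For (W2), bound the weight by $t^{-j}e^{txN}$ with $t=j/(xN)$. For (W3), let each vertex either be a root or choose a parent.

In this subsection $0<\delta<1$ is fixed, and $x$ is sufficiently small in terms of $\delta$. Let $K=3/\delta$ and $\ell=2\lceil K/x\rceil$, so that $2K\le x\ell\le2K+1$. Choose $D=D(\delta)$ so that
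\begin{equation}\label{eq:D}
\ln(1+y)+2K+2\le\delta y/2\qquad\text{for all }y\ge D.
\end{equation}

\begin{define}
A \emph{strand} in a graph $G$ is a set $U$ of $\ell$ vertices such that $G[U]$ is bipartite, has a Hamilton path, and has at most $x^{-3/2}$ edges.
\end{define}

The Hamilton path ensures that $G[U]$ is connected and has $\ell/2$ vertices in each side.

\begin{lemma}\label{lem:attach}
Fix a graph on a vertex set $U$ in which $U$ is a strand.
\begin{enumerate}
\item Let $v$ be a new vertex. The sets of edges between $v$ and $U$ which yield a graph in $\cO$ have total weight at most $e^{(1+\delta)x\ell/2}$.
\item Let $Q$ be a triangle on three new vertices. The sets of edges between $Q$ and $U$ which yield a graph in $\cO$ have total weight at most $e^{(1+\delta)x\ell}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first part, the sets which put $v$ in a triangle have weight at most $x^{-3/2}x^2e^{x\ell}\le1$. For any other set the resulting graph is bipartite by~\eqref{eq:fact}, so $v$ has neighbours in at most one side of $U$. The total weight is at most $1+2e^{x\ell/2}$.

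In the second part, the sets which create a triangle other than $Q$ have weight at most
\[
(3x^{-3/2}+3\ell)\,x^2e^{3x\ell}\le1.
\]
For any other set, and any two vertices $u,v$ of $Q$, the graph induced on $U\cup\{u,v\}$ is triangle-free and hence bipartite. Since $u$ and $v$ are adjacent, they cannot both have neighbours in the same side of $U$. Thus each side is joined to at most one vertex of $Q$. The total weight is at most $1+(3e^{x\ell/2})^2$.

Both bounds follow, since $e^{\delta x\ell/2}\ge e^3>10$.
\end{proof}

Next we show that graphs with no strand have very small weight. We first work on about $D/x$ vertices, where triangles are scarce. We then pass to $n$ vertices by a monotonicity argument for hereditary classes, in the manner of Bollob\'as and Thomason~\cite{BT95}.

\begin{lemma}\label{lem:nostrand}
Let $f_r$ be the total weight of the graphs in $\cO_r$ with no strand. If $xn\ge D$ and $r\le n$, then $f_r\le e^{\delta xn^2}$.
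\end{lemma}
\begin{proof}
Let $s=\lfloor D/x\rfloor$. By (W2), the graphs on $[s]$ with more than $x^{-3/2}$ edges have total weight at most $1$.

Consider any other graph in $\cO_s$ with no strand. Delete the vertices of a maximal set of disjoint triangles, say $k$ of them. The remaining graph $H$ is bipartite by~\eqref{eq:fact}. It has no path on $\ell$ vertices, since the vertex set of such a path would be a strand.

Take a depth-first search forest of $H$. Each edge of $H$ joins a vertex to one of its ancestors, and each vertex has fewer than $\ell$ ancestors. So the forest confines the other edges of $H$ to a set of at most $s\ell$ pairs. By (W3) and (W1), the possible graphs $H$ on a given vertex set have weight at most $(1+D)^se^{(2K+1)s}$.

The choices of the $k$ triangles have weight at most $D^{3k}/k!$, and the other edges meeting them contribute at most $e^{3kD}$. Summing over $k$, and using~\eqref{eq:D} and the fact that $s$ is large in terms of $D$, we get
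\[
f_s\le1+\exp(D^3e^{3D})(1+D)^se^{(2K+1)s}\le e^{\delta Ds/2}\le e^{2\delta x\binom s2}.
\]

Now let $G$ be a random graph in $\cO_n$ with no strand, chosen with probability $x^{e(G)}/f_n$. Writing $\Ent$ for entropy with natural logarithms, we have
\[
\ln f_n=\Ent(G)+\E\,e(G)\ln x .
\]
For each $s$-set $S\subseteq[n]$, the graph $G[S]$ is in $\cO$ and has no strand. By Jensen's inequality,
\[
\Ent(G[S])+\E\,e(G[S])\ln x\le\ln f_s .
\]
Each pair of vertices lies in $t=\binom{n-2}{s-2}$ of the sets $S$. Thus $\sum_Se(G[S])=t\,e(G)$, and Shearer's inequality~\cite{CGFS86} gives $\sum_S\Ent(G[S])\ge t\,\Ent(G)$. Hence $t\ln f_n\le\binom ns\ln f_s$, that is,
\[
\ln f_n\le\frac{\binom n2}{\binom s2}\ln f_s\le\delta xn^2 .
\]
Finally $f_r\le f_n$, since we may add isolated vertices.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $xn\ge D$, $n'\le n$ and $r\ge0$. Consider the graphs in $\cO_{n'}$ in which some maximal family of disjoint strands leaves at least $r$ vertices uncovered. Their total weight is at most
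\[
\exp\Big(\frac{x(n'^2-r^2)}4+2\delta xn^2\Big).
\]
In particular, the case $r=0$ bounds the weight of all of $\cO_{n'}$.
\end{lemma}
\begin{proof}
We specify such a graph in three steps.

First choose a Hamilton path in each strand of the family. These paths, with the uncovered vertices, form a forest. The forest determines the strands $U_1,\ldots,U_k$, ordered by least element. Then choose the other edges inside the strands, from at most $n\ell/2$ pairs. By (W3), (W1) and~\eqref{eq:D}, this step has total weight at most
\[
(1+xn)^ne^{(K+1)n}\le e^{\delta xn^2/2}.
\]

Second, for each $i$ and each vertex $v\notin U_1\cup\cdots\cup U_i$, choose the edges between $v$ and $U_i$. The number of pairs involved is $\sum_i\ell(n'-i\ell)\le(n'^2-r^2)/2$. By the first part of Lemma~\ref{lem:attach}, this step contributes a factor of at most $\exp((1+\delta)x(n'^2-r^2)/4)$.

Third, choose the graph on the uncovered vertices. It has no strand, so by Lemma~\ref{lem:nostrand} it contributes at most $e^{\delta xn^2}$. Multiplying the three bounds gives the result.
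\end{proof}

\subsection{Proof of Theorem~\ref{thm:bip}}

It is enough to prove the bounds for large $n$ along any sequence with $d\to\infty$ and $m=o(n^2)$, since a failure of the theorem would produce such a sequence of counterexamples.

For the lower bound, choose a vertex $v$, a bipartite graph with $m-2$ edges on the other vertices, and an edge of that graph. Join $v$ to both ends of the edge. The result is perfect and has exactly one triangle, so it arises in at most three ways. By Lemma~\ref{lem:ratios},
\[
|\cP_{n,m}\setminus\cB|\ge\frac{n(m-2)}3\,b_{n-1,m-2}=e^{-(1+o(1))d}\,b_{n,m}.
\]

For the upper bound we delete triangles and compare the resulting counts, in the spirit of the method of Kleitman and Rothschild~\cite{KR75}. Fix a small $\gamma>0$, and put
\[
\delta=\gamma^2,\qquad M=(1+\gamma)m,\qquad x=\frac{4M}{n^2},\qquad k_0=\lceil\gamma n\rceil .
\]
Then $x\to0$ and $xn=2(1+\gamma)d\to\infty$, so the lemmas of the last subsection apply. By~\eqref{eq:blower},
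\begin{equation}\label{eq:bench}
x^mb_{n,m}\ge\exp\big((1+\ln(1+\gamma)-o(1))m\big)\ge e^{(1-\gamma^2)M}.
\end{equation}

Each $G\in\cO_{n,m}\setminus\cB$ has a triangle by~\eqref{eq:fact}. Choose disjoint triangles greedily in $G$, stopping when we have $k_0$ of them or when no more can be chosen. Let $k$ be their number and $W$ their vertex set. Let $H=G-W$, and let $j$ be the number of edges of $G$ meeting $W$. Thus $1\le k\le k_0$, and $H$ is bipartite if $k<k_0$. Call $H$ \emph{covered} if it has a family of disjoint strands containing all but at most $5\sqrt\gamma\,n$ of its vertices.

Suppose that the $k$ triangles and a covered graph $H$ are given. Apply the second part of Lemma~\ref{lem:attach} to each triangle and each strand of the family. Apply (W1) to the remaining pairs inside $W$, and to the pairs between $W$ and the uncovered vertices. The possible sets of edges meeting $W$ then have total weight at most
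\[
x^{3k}\exp\Big((1+\delta)kxn+\tfrac92k^2x+15\sqrt\gamma\,kxn\Big)\le x^{3k}e^{(1+16\sqrt\gamma)kxn}.
\]
There are at most $n^{3k}$ choices for the triangles. Since $xn\to\infty$,
\begin{equation}\label{eq:Lambda}
n^{3k}x^{3k}e^{(1+16\sqrt\gamma)kxn}\le\Lambda^k,\qquad\text{where }\Lambda=e^{(1+17\sqrt\gamma)xn}.
\end{equation}

We divide the graphs $G$ into four cases. In the first three we bound their total weight.

\smallskip\noindent
\emph{Case 1: $H$ is not covered.} There are at most $2^n$ choices for $W$. The edges meeting $W$ contribute at most $e^{3k_0xn}=e^{(12\gamma+o(1))M}$. By Lemma~\ref{lem:cover} with $r=5\sqrt\gamma\,n$, the graph $H$ contributes at most $e^{(1-25\gamma+8\gamma^2)M}$. The total weight is at most $e^{(1-\gamma)M}$.

\smallskip\noindent
\emph{Case 2: $j\ge100\gamma M$.} We have $3k_0xn=(12\gamma+o(1))M$ and $12e/100<1/e$. So by (W2) the edges meeting $W$ contribute at most $e^{-100\gamma M}$. By Lemma~\ref{lem:cover} with $r=0$, the total weight is at most
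\[
2^ne^{-100\gamma M}e^{(1+8\gamma^2)M}\le e^{(1-\gamma)M}.
\]

\noindent
\emph{Case 3: $H$ is covered and $k=k_0$.} By~\eqref{eq:Lambda} and Lemma~\ref{lem:cover} with $n'=n-3k_0$ and $r=0$, the total weight is at most
\[
\Lambda^{k_0}\exp\big(((1-3\gamma)^2+8\gamma^2)M\big)=\exp\big((1-2\gamma+O(\gamma^{3/2}))M\big)\le e^{(1-\gamma)M}.
\]

Each graph in $\cO_{n,m}$ has weight $x^m$. So by~\eqref{eq:bench}, the number of graphs in these three cases is at most
\[
3e^{-(\gamma-\gamma^2)M}b_{n,m}\le e^{-d}\,b_{n,m}.
\]

\noindent
\emph{Case 4: $H$ is covered, $k<k_0$ and $j<100\gamma M$.} Now $H$ is bipartite. By~\eqref{eq:Lambda}, the number of graphs with given $k$ and $j$ is at most $\Lambda^kx^{-j}b_{n-3k,m-j}$. Use Lemma~\ref{lem:ratios} to remove $j$ edges one at a time, and then $3k$ vertices one at a time. This gives
\[
b_{n-3k,m-j}\le b_{n,m}\Big(\frac{x}{1+\gamma/2}\Big)^je^{-3(1-102\gamma)kd}.
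\]
Since $\ln\Lambda=(2+O(\sqrt\gamma))d$, the number of graphs in this case is at most
\[
b_{n,m}\sum_{j\ge0}(1+\gamma/2)^{-j}\sum_{k\ge1}e^{-(1-O(\sqrt\gamma))kd}\le e^{-(1-O(\sqrt\gamma))d}\,b_{n,m}
\]
for large $n$. The implied constants are absolute and $\gamma$ is arbitrarily small, so the proof is complete. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $c_0<\frac14$ be a value of $c$ given by Theorem~\ref{thm:bip} for $\epsilon=\frac12$. By passing to subsequences we may assume that $d$ tends to a limit in $[0,\infty]$.

If the limit is $0$ or $\infty$, then $\mu(d)\to0$, so it is enough to show that $|\cO_{n,m}|\sim b_{n,m}$. For $d\to\infty$ this follows from Theorem~\ref{thm:bip}. For $d\to0$ it holds because almost all graphs with $o(n)$ edges are forests. From now on we assume that the limit is positive and finite.

By Lemma~\ref{lem:linear} there is a constant $C$ such that, for large $n$,
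\begin{equation}\label{eq:C}
b_{n,i-1}\le\frac Cn\,b_{n,i}\qquad\text{for all }1\le i\le m.
\end{equation}
Let $\cA_k$ be the set of graphs obtained from some $F\in\cB_{n,m-3k}$ by adding triangles on an admissible set of $k$ triples. By Lemma~\ref{lem:perfect}, the sets $\cA_k$ are disjoint subsets of $\cP_{n,m}$, and each graph in $\cA_k$ determines both $F$ and the triples.

\begin{lemma}\label{lem:Ak}
Fix $k\ge0$. Then $|\cA_k|\sim b_{n,m}\,\mu^k/k!$. Given $X=k$, the generation process succeeds whp, and its output is within total variation distance $o(1)$ of the uniform distribution on $\cA_k$.
\end{lemma}
\begin{proof}
Let $F=B_{n,m-3k}$, and let $L$ be the component given by Lemma~\ref{lem:linear}. By~\eqref{eq:C}, two specified edges are both in $F$ with probability at most $(C/n)^2$. So the expected number of pairs of vertices at distance at most two is $O(n)$. Hence whp only $o(n^2)$ pairs are at distance at most two or lie in a common component other than $L$.

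Suppose that this holds. Then only $o(n^{3k})$ sets of $k$ disjoint triples have such a pair among their vertices. Any other set is admissible if and only if none of its triples has two vertices in the same side of $L$.

Put $\tau=1-2\sigma=q/(2-q)$. We count the triples with at most one vertex in each side of $L$, according to whether they have $0$, $1$ or $2$ vertices in $L$. There are $(\beta+o(1))n^3$ of them, where
\[
\beta=\frac{\tau^3}6+\sigma\tau^2+\sigma^2\tau=\frac{q(1-q+q^2/6)}{(2-q)^3}>0.
\]
Thus whp $F$ has $(1+o(1))(\beta n^3)^k/k!$ admissible sets of $k$ triples. It never has more than $n^{3k}$. This proves the statement about the process, and together with Lemma~\ref{lem:linear} it gives
\[
|\cA_k|\sim b_{n,m}\Big(\frac{\lambda(2-q)}n\Big)^{3k}\frac{(\beta n^3)^k}{k!}=b_{n,m}\frac{\mu^k}{k!}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rest}
For each $\epsilon>0$ there is a $k_1$ such that, for large $n$, all but at most $\epsilon b_{n,m}$ graphs in $\cO_{n,m}$ lie in $\cA_0\cup\cdots\cup\cA_{k_1}$.
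\end{lemma}
\begin{proof}
For $G\in\cO_{n,m}$, choose a maximal set of disjoint triangles. Let $k$ be their number and $W$ their vertex set. Call an edge \emph{extra} if it meets $W$ but is not in a chosen triangle, and let $j$ be the number of extra edges. The graph $H=G-W$ is bipartite. By~\eqref{eq:C}, and since $b_{n-3k,i}\le b_{n,i}$, the number of graphs with given $k$ and $j$ is at most
\begin{equation}\label{eq:dom}
\frac{n^{3k}}{k!}\cdot\frac{(3kn)^j}{j!}\cdot b_{n-3k,m-3k-j}\le\frac{C^{3k}(3kC)^j}{k!\,j!}\,b_{n,m}.
\end{equation}
The coefficients on the right have the finite sum $\exp(C^3e^{3C})$. So it is enough to fix $k$ and $j$, and to show that only $o(b_{n,m})$ of these graphs lie outside $\cA_k$. This is clear for $k=0$, so let $k\ge1$.

By Lemma~\ref{lem:linear}, all but a proportion $o(1)$ of the choices for $H$ have a component $L$ such that every other component has $o(n)$ vertices. Fix such an $H$, and recall that it has $O(n)$ edges. All but $o(n^j)$ choices for the extra edges satisfy the following conditions.
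\begin{enumerate}
\item Each extra edge has exactly one end in $W$.
\item The other ends are distinct and pairwise non-adjacent.
\item No component of $H$ other than $L$ contains two of these ends.
\end{enumerate}
By~\eqref{eq:dom}, the exceptional choices account for $o(b_{n,m})$ graphs. We show that every remaining $G\in\cO_{n,m}$ lies in $\cA_k$.

By the first two conditions, the chosen triangles are the only triangles of $G$. So for any two vertices $u,v$ of a chosen triangle, $G[L\cup\{u,v\}]$ is bipartite by~\eqref{eq:fact}. Thus each vertex of $W$ has neighbours in at most one side of $L$, and no two vertices of a triangle have neighbours in the same side.

Let $F$ be obtained from $G$ by deleting the edges of the triangles. By the third condition, each component of $H$ other than $L$ is joined to the rest of $F$ by at most one edge. Hence $F$ is bipartite. Let $L'$ be the component of $F$ containing $L$. The vertices of $W$ in $L'$ are exactly those with a neighbour in $L$, so no triangle has two vertices in the same side of $L'$. Every other component of $F$ contains at most one vertex of $W$. Finally, by the first two conditions, the vertices of $W$ are pairwise at distance at least three in $F$. So the triples are admissible for $F$, and $G\in\cA_k$.
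\end{proof}

Since $\cA_k\subseteq\cP_{n,m}\subseteq\cO_{n,m}$, the last two lemmas show that both $|\cP_{n,m}|$ and $|\cO_{n,m}|$ are asymptotic to $e^{\mu}b_{n,m}$. It follows that, for each fixed $k$,
\[
\pr(P_{n,m}\in\cA_k)=e^{-\mu}\frac{\mu^k}{k!}+o(1)=\pr(X=k)+o(1).
\]
Given this event, $P_{n,m}$ is uniform on $\cA_k$. Lemma~\ref{lem:Ak} now shows that the process succeeds whp, and that $d_{TV}(P_{n,m},Gen(n,m))=o(1)$. \qed

\section{Concluding remarks}\label{sec:concl}

We have described the random perfect graph $P_{n,m}$ for all $m\le c_0n^2$, and hence also for $m\ge\binom n2-c_0n^2$. We have not optimised $c_0$, and the constant densities between these two ranges are not treated here.

Theorem~\ref{thm:main} shows that almost all sparse graphs with no odd hole are perfect, with no appeal to the strong perfect graph theorem. The upper bound in Theorem~\ref{thm:bip} applies to every class between $\cB$ and $\cO$. For example, when $n\ll m\ll n^2$, almost all comparability graphs with $n$ vertices and $m$ edges are bipartite, and so are almost all perfectly orderable graphs.

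Pr\"omel and Steger~\cite{PS92} showed that almost all graphs with no induced $C_5$ are perfect. This fails for sparse graphs. By~\cite{OPT03} there is an explicit $m_5=\Theta(n^{5/4}(\ln n)^{1/4})$ such that, for $n/2\le m\le(1-\epsilon)m_5$, the graphs with no $5$-cycle outnumber the bipartite graphs by a factor tending to infinity. So by Theorem~\ref{thm:main}, in this range almost no graph without an induced $C_5$ is perfect. Are almost all such graphs bipartite when $(1+\epsilon)m_5\le m=o(n^2)$?

Finally, the formula for $\mu(d)$ suggests that $P_{n,m}$ fails to be bipartite with probability $(1+o(1))d^3e^{-d}$ when $d$ tends to infinity not too quickly. It would be interesting to find the range in which this holds.

\end{document}
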